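# Homogenization of stochastic conservation laws without two-scale Young measures or kinetic equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frid, Karlsen and Marroquin proved two homogenization theorems for conservation laws with multiplicative noise, one for an oscillating velocity and one for a stiff oscillating force. We give short, self-contained proofs of both, including the correctors, under weaker hypotheses. Along its streamlines, the first equation is a one-dimensional equation that does not depend on $\varepsilon$, so only the initial data have to be homogenized. The second equation needs a change of unknown and an ordinary weak limit. Both proofs use one $L^1$ comparison estimate, which we derive from the finite-dimensional Itô product rule.

## 1. Introduction

### 1.1 Previous results and what is new

Without noise, the oscillating velocity was treated by E [E] and the stiff force by E and Serre [ES], in the periodic case. Extensions to more general oscillations are in [AF, AFS, FS, Si]. Dalibard [Da] treated general periodic fluxes by a kinetic method.

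The stochastic results are Theorems 1.1 and 1.2 of Frid, Karlsen and Marroquin [FKM]. Theirs is the only proof I know. It uses:

- a construction of stochastic two-scale Young measures, involving a compactification of the probability space, martingale representation and Bochner–Fejér kernels;
- a rigidity theorem for stochastic kinetic equations, proved with commutator estimates;
- a Kruzhkov inequality obtained by vanishing viscosity;
- a second rigidity lemma, for a kinetic equation with random coefficients.

The proofs below use none of these, and they quote no theorem on conservation laws or homogenization. The main new steps are the reduction to streamlines in Section 3, which needs no compactness argument, and the finite-rank proof of the comparison estimate in Section 2.

Several hypotheses of [FKM] also disappear. The algebra need not be ergodic or weakly-$*$ almost periodic. In Theorem A the drift and noise are arbitrary Lipschitz functions, and $f'$ may vanish on any set. In Theorem B the fluxes $f_2,\dots,f_d$ need not be monotone.

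As in [FKM], the two theorems are statements about given entropy solutions. Existence, which [FKM] also discusses, is a separate matter and is not reproved here.

### 1.2 Setting

Let $W$ be a real Brownian motion for a filtration satisfying the usual conditions. Put
$$Q=(0,T)\times\mathbb R^d,\qquad w(x)=c_d(1+|x|^2)^{-d},\qquad \mathcal H=L^2(\Omega\times Q;\ w\,dx\,dt\,d\mathbb P),$$
where $\int w=1$. Weak or strong convergence in $\mathcal H$ implies the same convergence in $L^2(\Omega;L^2_{\rm loc}(Q))$.

For predictable fields $\eta,q,R,S$, we say that
$$d\eta+\operatorname{div}q\,dt\le R\,dt+S\,dW\quad\text{with initial value }\eta_0 \tag{1}$$
if, for each $0\le\varphi\in C_c^\infty([0,T)\times\mathbb R^d)$, almost surely
$$\int_Q(\eta\varphi_t+q\cdot\nabla\varphi+R\varphi)+\int_0^T\!\!\int S\varphi\,dx\,dW+\int\eta_0\,\varphi(0,\cdot)\ \ge0. \tag{2}$$
By mollification, Lipschitz test functions are also allowed.

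Consider $du+\operatorname{div}F(x,u)\,dt=b(x,u)\,dt+\sigma(u)\,dW$, where $\operatorname{div}_xF=0$, with a deterministic datum $u_0\in L^\infty$. As in [FKM], an *entropy solution* is a predictable $u$ with $\mathbb E\|u\|_{L^\infty(Q)}^2<\infty$ such that, for every convex $\eta\in C^2(\mathbb R)$,
$$d\eta(u)+\operatorname{div}q(x,u)\,dt\le\big(b\eta'+\tfrac12\sigma^2\eta''\big)\,dt+\sigma\eta'\,dW \tag{3}$$
with initial value $\eta(u_0)$. Here $q(x,r)=\int_0^r\eta'(\xi)\,\partial_\xi F(x,\xi)\,d\xi$.

An *algebra with mean value* is a closed unital algebra $\mathcal A$ of bounded uniformly continuous real functions such that, for each $\psi\in\mathcal A$, the functions $\psi(\cdot/\varepsilon)$ converge weakly-$*$ to a constant $M\psi$. We identify $\mathcal A$ with $C(\mathcal K)$, where $\mathcal K$ is compact, and write $M\psi=\int_{\mathcal K}\psi\,d\mathfrak m$. Points of $\mathbb R^d$ define points of $\mathcal K$ by evaluation. Put
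$$[v]^2=\limsup_{R\to\infty}\frac1{|B_R|}\int_{B_R}|v|^2 .$$
A function $v\in L^2_{\rm loc}$ is a *Besicovitch function* if $[v-v_n]\to0$ for some $v_n\in\mathcal A$. Its class is the limit of $v_n$ in $\mathcal B^2=L^2(\mathcal K,\mathfrak m)$, and is also written $v$.

### 1.3 The theorems

Let $a\in\mathcal A^d$ be Lipschitz and divergence free. Define
$$\mathcal T=\{\varphi\in\mathcal A\cap W^{1,\infty}:\ a\cdot\nabla\varphi\in\mathcal A\},\qquad \mathcal S=\{a\cdot\nabla\varphi:\ \varphi\in\mathcal T\}^\perp\subset\mathcal B^2 .$$
Let $\tilde a$ be the componentwise orthogonal projection of $a$ on $\mathcal S$. Let $\mathcal S^\dagger$ consist of the Besicovitch functions $v$ with class in $\mathcal S$ for which there are $v_n\in\mathcal T$ with $v_n\to v$ and $a\cdot\nabla v_n\to0$, both for $[\,\cdot\,]$ and in $L^2_{\rm loc}$.

**Theorem A.** *Let $f,b,\sigma:\mathbb R\to\mathbb R$ be Lipschitz, with $f\in C^1$. Assume that $\mathcal S^\dagger$ is dense in $\mathcal S$. Let $U_0\in L^\infty(\mathbb R^d;\mathcal A)$ satisfy $U_0(x,\cdot)\in\mathcal S$ for a.e. $x$. Let $u^\varepsilon$ and $U(\cdot,\cdot,y)$, $y\in\mathcal K$, be entropy solutions of*
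$$du^\varepsilon+a(x/\varepsilon)\cdot\nabla f(u^\varepsilon)\,dt=b(u^\varepsilon)\,dt+\sigma(u^\varepsilon)\,dW,\qquad u^\varepsilon(0,x)=U_0(x,x/\varepsilon),$$
$$dU+\tilde a(y)\cdot\nabla_x f(U)\,dt=b(U)\,dt+\sigma(U)\,dW,\qquad U(0,x,y)=U_0(x,y).$$

1. *We have $u^\varepsilon\rightharpoonup\int_{\mathcal K}U\,d\mathfrak m$ weakly in $\mathcal H$.*
2. *If $U\in L^2(\Omega;\mathcal B^2(\mathbb R^d;C_b([0,T]\times\mathbb R^d)))$, then $u^\varepsilon-U(t,x,x/\varepsilon)\to0$ strongly in $\mathcal H$.*

Theorem 1.1 of [FKM] is the case of noise $\kappa_0\sigma$ and drift $\frac12\kappa_0^2\sigma\sigma'$. The hypothesis in part 2 has its usual meaning: as a function of $y\in\mathbb R^d$, $U$ is a random $C_b$-valued Besicovitch function, and its class is $U$ on $\mathcal K$.

For the second theorem, let $f=(f_1,\dots,f_d)$ be smooth, with $f',f_1'',f_1'''$ bounded and $f_1'\ge\delta_0>0$. Let $V\in C^1(\mathbb R)$ belong to an algebra with mean value. Put $V_\varepsilon(x)=V(x_1/\varepsilon)$ and
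$$g=f_1^{-1},\qquad \bar g(v)=M\big(g(v+V)\big),\qquad \bar f_1=\bar g^{-1},\qquad \bar f_k(\bar g(v))=M\big(f_k(g(v+V))\big)\quad(k\ge2).$$
For $p=f_1$ or $p=\bar f_1$, write $\sigma_p=1/p'$ and $h_p=-p''/(p')^3$.

**Theorem B.** *Let $\kappa\in\mathbb R$ and $v_0\in L^\infty(\mathbb R^d)$. Let $u^\varepsilon$ and $\bar u$ be entropy solutions of*
$$du^\varepsilon+\operatorname{div}f(u^\varepsilon)\,dt=\big(\partial_1V_\varepsilon+\tfrac{\kappa^2}2h_{f_1}(u^\varepsilon)\big)dt+\kappa\sigma_{f_1}(u^\varepsilon)\,dW,\qquad u^\varepsilon(0)=g(v_0+V_\varepsilon),$$
$$d\bar u+\operatorname{div}\bar f(\bar u)\,dt=\tfrac{\kappa^2}2h_{\bar f_1}(\bar u)\,dt+\kappa\sigma_{\bar f_1}(\bar u)\,dW,\qquad \bar u(0)=\bar g(v_0).$$
*Then $u^\varepsilon\rightharpoonup\bar u$ weakly in $\mathcal H$, and $u^\varepsilon-g(\bar f_1(\bar u)+V_\varepsilon)\to0$ strongly in $\mathcal H$.*

This contains Theorem 1.2 of [FKM].

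### 1.4 Standard facts

Besides elementary Itô calculus [Pr], we use three textbook facts.

- *Continuity of the Itô integral.* If $\int_0^T|S_n-S|^2dt\to0$ a.s., then $\int S_n\,dW\to\int S\,dW$ in probability.
- *Stochastic Fubini* [Pr, Chapter IV]. If $G$ is predictable, compactly supported in $x$, and $\int_QG^2<\infty$ a.s., then $\int G\,dW$ has a version measurable in $(\omega,x)$, and the $dx$ and $dW$ integrals commute.
- *Young's theorem* [Ba]. A sequence bounded in $L^4$ of a finite measure space has a subsequence $z_n$ and a measurable family $\nu$ of probability measures with the following properties. The function $\langle\nu,r^4\rangle$ is integrable, and $\chi(z_n)\rightharpoonup\langle\nu,\chi\rangle$ in $L^2$ for every continuous $\chi$ of at most quadratic growth.

## 2. The comparison estimate

In this section $w$ may be any positive Lipschitz probability density with $|\nabla w|\le Cw$. Consider
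$$du+\operatorname{div}F(u)\,dt=b(u)\,dt+\sigma(u)\,dW, \tag{4}$$
where $F,b,\sigma$ are Lipschitz and $F\in C^1$.

A *measure-valued solution* with datum $z_0\in L^\infty$ is a predictable family $\nu_{t,x}$ of probability measures on $\mathbb R$ with two properties:

- $\mathbb E\int_Q\langle\nu,r^2\rangle w<\infty$, and $\int_Q\langle\nu,r^4\rangle w<\infty$ a.s.;
- for convex $\eta\in C^2$ with $\eta''$ bounded, (3) holds with initial value $\eta(z_0)$ when each function of $u$ is replaced by its $\nu$-average.

If $z$ is an entropy solution, then $\delta_z$ is a measure-valued solution.

**Lemma 1.** *Assume (1), let $0\le\phi\in C_c^\infty(\mathbb R^d)$, and put*
$$P(t)=\int\eta_0\phi+\int_0^t\!\!\int(q\cdot\nabla\phi+R\phi)\,dx\,ds+\int_0^t\!\!\int S\phi\,dx\,dW .$$
*Then $\int\eta(t)\phi=P(t)-D(t)$ for a.e. $(\omega,t)$, where $D\ge0$ is adapted, right-continuous and nondecreasing on $[0,T)$.*

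*Proof.* Define $D=P-\int\eta\phi$. Take $\varphi=\theta(t)\phi(x)$ in (2) and integrate by parts in $t$. This gives $-\int_0^TD\theta'\,dt\ge0$. Almost surely this holds for a countable dense set of $\theta\ge0$, and hence for all of them. So $D$, extended by $0$ to $t<0$, has a nonnegative distributional derivative. Its right-continuous version $\lim_{h\downarrow0}h^{-1}\int_t^{t+h}D$ is adapted. ∎

**Proposition 2.** *Let $\nu$ be a measure-valued solution of (4) with datum $z_0$, and let $u$ be an entropy solution with datum $u_0$. Then*
$$\mathbb E\int_Q\langle\nu,(r-u)_\pm\rangle\,w\ \le\ C\int(z_0-u_0)_\pm\,w ,$$
*where $C$ depends only on $T$, $w$ and the Lipschitz constants.*

Estimates of this type go back to Kruzhkov [Kr] and DiPerna [Di]; for stochastic versions see [FN, DV, BVW]. We double only the space variable, and we use an entropy that is a finite sum of products. The pairing of left and right limits in Step 1 is as in [DV].

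*Proof.* For a function $G(x,x',r,k)$, write
$$\{G\}_t=\iiint G(x,x',r,u(t,x'))\,\nu_{t,x}(dr)\,dx\,dx',\qquad \{G\}_{\rm in}=\iint G(x,x',z_0(x),u_0(x'))\,dx\,dx'.$$
Let $\Phi=\phi(x)\phi(x')$ with $0\le\phi\in C_c^\infty$.

**Step 1: the product rule.** Let $\beta''$ be a nonnegative trigonometric polynomial, and let $\beta(0)=\beta'(0)=0$. We claim that for a.e. $t$,
$$\mathbb E\{\beta(r-k)\Phi\}_t\le\{\beta(r-k)\Phi\}_{\rm in}+\mathbb E\int_0^t\{q_1\cdot\nabla_x\Phi+q_2\cdot\nabla_{x'}\Phi+R\Phi\}_s\,ds, \tag{5}$$
where
$$q_1=\int_k^r\beta'(\xi-k)F'(\xi)\,d\xi,\qquad q_2=\int_k^r\beta'(r-\xi)F'(\xi)\,d\xi,$$
$$R=\beta'(r-k)\big(b(r)-b(k)\big)+\tfrac12\beta''(r-k)\big(\sigma(r)-\sigma(k)\big)^2 .$$
Note that
$$\beta(r-k)+|q_1|+|q_2|+|R|\le C\|\beta''\|_\infty(r-k)^2. \tag{6}$$

The function $\beta$ is a quadratic polynomial plus a trigonometric polynomial. Hence
$$\beta(r-k)=\alpha(r)\cdot\gamma(k)$$
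for some smooth $\alpha,\gamma:\mathbb R\to\mathbb R^m$ with bounded second derivatives. Each component becomes convex after adding a multiple of the square. By Lemma 1, the $\mathbb R^m$-valued processes
$$Y(t)=\int\langle\nu_{t,x},\alpha\rangle\,\phi(x)\,dx,\qquad Z(t)=\int\gamma(u(t,x'))\,\phi(x')\,dx'$$
therefore have right-continuous versions $Y=P-D$ and $Z=P'-D'$. Here $P,P'$ are Itô processes and $D,D'$ have locally finite variation. Set $D(0-)=D'(0-)=0$, $Y(0-)=P(0)$ and $Z(0-)=P'(0)$. The Itô product rule reads
$$\begin{aligned}Y(t)\cdot Z(t)={}&P(0)\cdot P'(0)+\int_0^tZ\cdot dP+\int_0^tY\cdot dP'+\sum_j\langle P_j,P_j'\rangle_t\\&-\int_{[0,t]}Z(s-)\cdot dD(s)-\int_{[0,t]}Y(s)\cdot dD'(s).\end{aligned}$$
The common jumps are accounted for by writing $Y(s)$, rather than $Y(s-)$, in the last term.

The last two integrals are nonnegative. To see this, consider the closed convex cone
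$$\mathcal C=\{c\in\mathbb R^m:\ c\cdot\alpha\text{ is convex}\}.$$
It contains every $\gamma(k)$, and hence every $Z(s-)$. Apply Lemma 1 to the entropies $c\cdot\alpha$ for a countable dense set of $c\in\mathcal C$. It follows that, almost surely, $c\cdot D$ is nondecreasing for all $c\in\mathcal C$. So the Riemann–Stieltjes sums of the first integral are nonnegative. The second integral is handled symmetrically.

Drop these two integrals. The remaining drift is the expression in braces on the right of (5). Indeed, the covariation supplies the term $-\beta''(r-k)\sigma(r)\sigma(k)$. The base points of the flux integrals are immaterial, because $\int\nabla\phi=0$.

By (6) this drift is integrable on $\Omega\times(0,T)$. Also $Y\cdot Z=\{\beta(r-k)\Phi\}\ge0$. So the local martingale part is bounded below by an integrable random variable, and its expectation is at most $0$. This proves (5).

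**Step 2: passage to $r_\pm$.** Every nonnegative function in $C_c(\mathbb R)$ is a bounded pointwise limit of nonnegative trigonometric polynomials: periodize with a large period and take Fejér means. By (6) and dominated convergence, (5) therefore holds whenever $0\le\beta''\in C_c$.

Take $\beta''\le2/h$ supported in $[0,h]$, with integral $1$, and let $h\to0$. Then
$$\beta(r-k)\to(r-k)_+,\qquad q_1,q_2\to1_{r>k}\big(F(r)-F(k)\big),\qquad R\to1_{r>k}\big(b(r)-b(k)\big).$$
All these quantities are bounded by $C|r-k|$, uniformly in $h$. So (5) holds for the limits. In the limit $q_1=q_2$, and $|q_1|+|R|\le C(r-k)_+$. Using $[-h,0]$ instead gives the same statement for $(r-k)_-$.

**Step 3: removing the doubling.** Let $\rho_\delta$ be a standard mollifier. Take $\phi=\rho_\delta(\cdot-z)$ and integrate against $w(z)\,dz$. This replaces $\Phi$ by
$$\Phi_\delta(x,x')=\int\rho_\delta(x-z)\rho_\delta(x'-z)\,w(z)\,dz .$$
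Integration by parts in $z$ gives $|(\nabla_x+\nabla_{x'})\Phi_\delta|\le C\Phi_\delta$. Gronwall's lemma now yields
$$\mathbb E\int_0^T\{(r-k)_\pm\Phi_\delta\}_t\,dt\le C\{(r-k)_\pm\Phi_\delta\}_{\rm in}.$$
We have $\int\Phi_\delta\,dx'=(1+O(\delta))\,w(x)$, and $\iint|v(x)-v(x')|\Phi_\delta\to0$ for $v\in L^1(w)$. Letting $\delta\to0$ finishes the proof. ∎

## 3. Proof of Theorem A

For linear $f$, the use of characteristics and ergodic theory is classical [Br, HX]. Splitting a nonlinear transport equation along streamlines is familiar from the simulation of flow in porous media. We combine the two ideas.

### 3.1 Restriction to streamlines

Let $c$ be a bounded, Lipschitz, divergence-free field. Its flow $X_s$ preserves Lebesgue measure, and $|X_sx-x|\le\|c\|_\infty|s|$. Since $w(x+z)\le C(1+|z|)^{2d}w(x)$, every $G\ge0$ satisfies
$$C^{-1}\int Gw\ \le\ \iint G(X_sx)\,e^{-|s|}w(x)\,ds\,dx\ \le\ C\int Gw, \tag{7}$$
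where $C$ depends only on $d$ and a bound for $\|c\|_\infty$.

**Lemma 3.** *Let $u$ be an entropy solution of $du+c\cdot\nabla f(u)\,dt=b(u)\,dt+\sigma(u)\,dW$ with datum $u_0$. For a.e. $x$, the function $p(t,s)=u(t,X_sx)$ is an entropy solution of*
$$dp+\partial_sf(p)\,dt=b(p)\,dt+\sigma(p)\,dW \tag{8}$$
*with datum $u_0(X_sx)$.*

*Proof.* By Fubini's theorem, for a.e. $x$ the functions $p$ and $u_0(X_sx)$ inherit the bounds of $u$ and $u_0$. Given nonnegative test functions $\phi(t,s)$ and $\theta(x)$, put
$$\varphi(t,z)=\int\phi(t,s)\,\theta(X_{-s}z)\,ds .$$
This function is nonnegative, Lipschitz and compactly supported. Differentiating the identity $\varphi(t,X_\tau z)=\int\phi(t,s+\tau)\,\theta(X_{-s}z)\,ds$ at $\tau=0$ gives
$$c\cdot\nabla\varphi=\int\partial_s\phi(t,s)\,\theta(X_{-s}z)\,ds\quad\text{a.e.}$$

Insert $\varphi$ in the entropy inequality, substitute $z=X_sx$, and use stochastic Fubini. The result is $\int\theta(x)I_x(\eta,\phi)\,dx\ge0$ a.s., where $I_x(\eta,\phi)$ is the left side of the entropy inequality for (8) along the streamline through $x$. Letting $\theta$ range over a countable dense family gives $I_x(\eta,\phi)\ge0$ for a.e. $(\omega,x)$.

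Finally, $I_x$ is continuous in probability with respect to $\eta\in C^2_{\rm loc}$ and $\phi\in C^1_c$. So it suffices to use countably many pairs $(\eta,\phi)$, and one null set of $x$ serves for all pairs. ∎

Equation (8) does not involve $c$. We always apply Proposition 2 to it with the weight $\frac12e^{-|s|}$. Write $\|\cdot\|$ for the norm of $L^1(\Omega\times(0,T))$. There are two immediate consequences.

*A uniform bound.* The solutions of $dz=b(z)\,dt+\sigma(z)\,dW$ with $z(0)=\pm\|U_0\|_\infty$ are entropy solutions of (8) that are constant in $s$. Comparison with them gives a random variable $\Theta\in L^2(\Omega)$, independent of $\varepsilon$ and $y$, such that
$$|u^\varepsilon|\le\Theta,\qquad|U(\cdot,\cdot,y)|\le\Theta\qquad\text{a.e.} \tag{9}$$

*Measurability in $y$.* Solutions $u,u'$ with constant velocities $c,c'$ satisfy
$$\iint\|u(x+sc)-u'(x+sc')\|\,e^{-|s|}w\le C\iint|u_0(x+sc)-u_0'(x+sc')|\,e^{-|s|}w .$$
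By (7) and continuity of translations, $u\in L^1(\Omega\times Q;w)$ depends continuously on $(c,u_0)\in\mathbb R^d\times L^1(w)$. Hence $U$ has a jointly measurable version.

### 3.2 Comparing $x/\varepsilon$ with $y$

We need a way to integrate over points $y\in\mathcal K$ close to $x/\varepsilon$. For each finite set $\Lambda\subset\mathcal A$, choose a finite continuous partition of unity $(\theta_i)$ on $\mathcal K$ such that every $\psi\in\Lambda$ oscillates by at most $1$ on each set $\{\theta_i>0\}$. Put
$$k_\Lambda(y',y)=\sum_i\theta_i(y')\,\frac{\theta_i(y)}{M\theta_i},$$
where the fraction is read as $1$ if $M\theta_i=0$. Let $d\mu=\frac12e^{-|s|}w(x)\,ds\,dx\,d\mathfrak m(y)$. For a family $G^\varepsilon(s,x,y)\ge0$, define
$$N(G^\varepsilon)=\limsup_\Lambda\ \limsup_{\varepsilon\to0}\int G^\varepsilon\,k_\Lambda(x/\varepsilon,y)\,d\mu ,$$
with the sets $\Lambda$ directed by inclusion. The functional $N$ is monotone, subadditive and positively homogeneous. It has three further properties.

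**(N1)** If $G^\varepsilon$ does not depend on $y$, then $N(G^\varepsilon)=\limsup_\varepsilon\int G^\varepsilon\,d\mu$. This holds because $\int k_\Lambda(y',y)\,d\mathfrak m(y)=1$.

**(N2)** If $G\in L^1(\mu)$ does not depend on $\varepsilon$, then $N(G)=\int G\,d\mu$. This holds because $k_\Lambda(x/\varepsilon,y)\to1$ weakly-$*$ in $L^\infty(\mu)$.

**(N3)** For every Besicovitch function $v$, we have $N(|v(x/\varepsilon)-v(y)|)=0$.

To prove (N3), first let $v\in\mathcal A$ and suppose $nv\in\Lambda$. The indices with $M\theta_i>0$ contribute at most $1/n$, and the contribution of the others vanishes as $\varepsilon\to0$. The general case follows by approximation, using (N1), (N2) and
$$\limsup_{\varepsilon\to0}\int|v(x/\varepsilon)|\,w\,dx\le[v]. \tag{10}$$
Inequality (10) holds because $w$ is a bounded mixture of uniform distributions on centred balls.

### 3.3 The initial data along streamlines

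Let $X_s^\varepsilon$ be the flow of $a(\cdot/\varepsilon)$. The initial profiles along the two families of streamlines are
$$\gamma_s^\varepsilon=U_0(X_s^\varepsilon x,\ X_s^\varepsilon x/\varepsilon),\qquad \gamma_s=U_0(x+s\tilde a(y),\ y).$$

**Lemma 4.** *We have $|\tilde a|\le\|a\|_\infty$ a.e., and $N(|\gamma_s^\varepsilon-\gamma_s|)=0$.*

*Proof.* For Lipschitz $\varphi$, mollification and preservation of measure give, for each $s$ and a.e. $x$,
$$\varepsilon\varphi(X_s^\varepsilon x/\varepsilon)-\varepsilon\varphi(x/\varepsilon)=\int_0^s(a\cdot\nabla\varphi)(X_\tau^\varepsilon x/\varepsilon)\,d\tau. \tag{11}$$
Passing to the limit in $L^2_{\rm loc}$ shows that every $v\in\mathcal S^\dagger$ satisfies $v(X_s^\varepsilon x/\varepsilon)=v(x/\varepsilon)$ a.e. For $\psi\in\mathcal A$, therefore,
$$|\psi(X_s^\varepsilon x/\varepsilon)-v(y)|\le|\psi-v|(X_s^\varepsilon x/\varepsilon)+|v(x/\varepsilon)-v(y)|.$$
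By (N1), (7), (10) and (N3),
$$N\big(|\psi(X_s^\varepsilon x/\varepsilon)-v(y)|\big)\le C\|\psi-v\|_{L^2(\mathcal K)}. \tag{12}$$
By the density of $\mathcal S^\dagger$ and (N2), this holds for every $v\in\mathcal S$.

Next we argue as in Riesz's proof of the mean ergodic theorem. The components of $a-\tilde a$ lie in $\mathcal S^\perp$. So we can choose $\varphi\in\mathcal T^d$ such that $\psi=a-(a\cdot\nabla)\varphi$ is as close as we like to $\tilde a$ in $L^2(\mathcal K)$. By (11),
$$X_s^\varepsilon x-x-s\tilde a(y)=\int_0^s\big(\psi(X_\tau^\varepsilon x/\varepsilon)-\tilde a(y)\big)\,d\tau+O(\varepsilon\|\varphi\|_\infty).$$
Now use (12) and the inequality $\int e^{-|s|}\big|\int_0^sG\big|\,ds\le\int e^{-|s|}|G|\,ds$. We obtain
$$N\big(|X_s^\varepsilon x-x-s\tilde a(y)|\big)=0. \tag{13}$$
The argument of $N$ is at least $|s|\,(|\tilde a(y)|-\|a\|_\infty)_+$. So (N2) gives the bound on $\tilde a$.

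Suppose $U_0=\chi(x)\psi(y)$ with $\chi\in C_c^\infty$ and $\psi\in\mathcal A\cap\mathcal S$. Then the lemma follows from (13) and from (12) with $v=\psi$. Sums of such products are dense in $L^1(w;\mathcal A\cap\mathcal S)$. Moreover, $\gamma^\varepsilon_s-\gamma_s$ is linear in $U_0$, and (7), (N1), (N2) give
$$N(|\gamma_s^\varepsilon|+|\gamma_s|)\le C\int\|U_0(x,\cdot)\|_\infty\,w\,dx .$$
The general case follows by approximation. ∎

### 3.4 Conclusion

Put
$$p_s^\varepsilon=u^\varepsilon(\cdot,X_s^\varepsilon x),\qquad p_s=U(\cdot,x+s\tilde a(y),y).$$
By Lemma 3, for a.e. $(x,y)$ these solve the same equation (8), with data $\gamma^\varepsilon$ and $\gamma$. Proposition 2 and Lemma 4 give
$$N(\|p_s^\varepsilon-p_s\|)\le C\,N(|\gamma_s^\varepsilon-\gamma_s|)=0. \tag{14}$$

This is an average over $s$, and we need it at $s=0$. Let $\varrho(\tau)=\int|\gamma_{s+\tau}-\gamma_s|\,d\mu$, which tends to $0$ with $\tau$. Use (7), and then compare each solution of (8) with its translate by $\tau$:
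$$\int\|p_\tau-p_0\|\,d\mu\le C\int\|p_{s+\tau}-p_s\|\,d\mu\le C\varrho(\tau),$$
$$\limsup_\varepsilon\int\|p^\varepsilon_\tau-p^\varepsilon_0\|\,d\mu\le C\,N(|\gamma^\varepsilon_{s+\tau}-\gamma^\varepsilon_s|)\le C\varrho(\tau).$$
The last inequality uses Lemma 4 and (N2). For $h>0$,
$$\|p_0^\varepsilon-p_0\|\le\frac1h\int_0^h\big(\|p_0^\varepsilon-p_\tau^\varepsilon\|+\|p_\tau^\varepsilon-p_\tau\|+\|p_\tau-p_0\|\big)\,d\tau .$$
Apply $N$. The middle term contributes $0$, by (14). The other two contribute at most $C\sup_{0<\tau<h}\varrho(\tau)$, by (N1), (N2) and the reverse Fatou lemma, which (9) justifies. Letting $h\to0$ gives
$$N\big(\|u^\varepsilon(\cdot,x)-U(\cdot,x,y)\|\big)=0. \tag{15}$$

Let $\Psi=\sum_jc_j(\omega,t,x)\psi_j(y)$ be a finite sum with $c_j$ bounded and measurable and $\psi_j\in\mathcal A$. Write $\Psi^\varepsilon=\Psi(t,x,x/\varepsilon)$. By the triangle inequality, (15) and (N1)–(N3),
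$$\limsup_{\varepsilon\to0}\ \mathbb E\int_Q|u^\varepsilon-\Psi^\varepsilon|\,w\ \le\ \mathbb E\int_Q\int_{\mathcal K}|U-\Psi|\,d\mathfrak m\ w. \tag{16}$$

*Proof of part 1.* The right side of (16) can be made arbitrarily small, and $\Psi^\varepsilon\rightharpoonup\int\Psi\,d\mathfrak m$. So $u^\varepsilon$ converges to $\int U\,d\mathfrak m$ against bounded test functions. By (9), the convergence is weak in $\mathcal H$.

*Proof of part 2.* Write $U^\varepsilon=U(t,x,x/\varepsilon)$ and fix $\delta>0$. By hypothesis there is a $\Psi$ as above such that $\Delta(\omega,y)=\|U-\Psi\|_{C_b}$ satisfies
$$\mathbb E\,[\Delta]^2=\mathbb E\int_{\mathcal K}\Delta^2\,d\mathfrak m\le\delta^2 .$$
The right side of (16) is then at most $T\delta$. By (10), (9) and the reverse Fatou lemma, we also have $\limsup_\varepsilon\mathbb E\int_Q|U^\varepsilon-\Psi^\varepsilon|\,w\le T\delta$. Hence $u^\varepsilon-U^\varepsilon\to0$ in $L^1(\Omega\times Q;w)$. Since $|u^\varepsilon-U^\varepsilon|\le2\Theta$, the convergence holds in $\mathcal H$. ∎

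## 4. Proof of Theorem B

Following [ES], we use the unknown
$$v^\varepsilon=f_1(u^\varepsilon)-V_\varepsilon,\qquad\text{so that}\quad u^\varepsilon=g(v^\varepsilon+V_\varepsilon)\quad\text{and}\quad v^\varepsilon(0)=v_0 .$$
Let $I$ be a compact interval containing the range of $V$. For continuous $\Psi(\lambda,v)$ on $I\times\mathbb R$, write $\overline\Psi(v)=M\big(\Psi(V,v)\big)$.

The function $g'$ lies between two positive constants, and $g''$, $g'''$, $(f\circ g)'$ are bounded. The averages inherit these bounds. Moreover,
$$\sigma_{f_1}\circ g=g',\qquad h_{f_1}\circ g=g'',\qquad \sigma_{\bar f_1}\circ\bar g=\bar g',\qquad h_{\bar f_1}\circ\bar g=\bar g''. \tag{17}$$
Thus the effective equation has Lipschitz coefficients, and Proposition 2 applies to it.

**Step 1: entropies that remove the stiff force.** These are smooth versions of the adapted entropies of Audusse and Perthame [AP]. For convex $\zeta\in C^2$, put
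$$H(\lambda,v)=\int_0^v\zeta'(\xi)\,g'(\xi+\lambda)\,d\xi,\qquad J(\lambda,v)=\int_0^v\zeta'(\xi)\,(f\circ g)'(\xi+\lambda)\,d\xi .$$
Note that $J_1=\zeta(v)-\zeta(0)$ does not depend on $\lambda$. Let a superscript $\varepsilon$ denote evaluation at $(V_\varepsilon,v^\varepsilon)$. We claim that
$$dH^\varepsilon+\operatorname{div}J^\varepsilon\,dt\le\tfrac{\kappa^2}2H_{vv}^\varepsilon\,dt+\kappa H_v^\varepsilon\,dW\quad\text{with initial value }H(V_\varepsilon,v_0). \tag{18}$$

Let $\eta(x_1,r)$ and $q(x_1,r)$ be $H$ and $J$ evaluated at $(V_\varepsilon,f_1(r)-V_\varepsilon)$. Then
$$\eta_r=\zeta'(f_1(r)-V_\varepsilon),\qquad q_r=\eta_rf',\qquad \partial_{x_1}q_1=-\eta_r\,\partial_1V_\varepsilon .$$
In particular, $(\eta,q)$ is a convex entropy pair for each fixed $x_1$.

Let $\ell_i(x_1)$ be the piecewise linear hat functions of the grid $\delta\mathbb Z$. Use the pair $(\eta,q)(i\delta,\cdot)$ with the test function $\ell_i\varphi$. Sum over $i$ and let $\delta\to0$. The terms containing $\ell_i'$ converge to $\int_Q(\partial_{x_1}q_1)(x_1,u^\varepsilon)\,\varphi$. This cancels the force term $\int_Q\eta_r\,\partial_1V_\varepsilon\,\varphi$. By (17), the remaining terms give (18).

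**Step 2: a moment bound.** Take $\zeta=v^4$. Then $H\ge cv^4$ for some $c>0$, and $|J|+|H_{vv}|\le C(1+H)$. Since $u^\varepsilon$ is a.s. bounded, a cutoff argument allows $\phi=w$ in Lemma 1. So $Y=1+\int H^\varepsilon w\,dx$ satisfies
$$dY\le CY\,dt+d(\text{local martingale}),$$
with $C$ and the initial value bounded independently of $\varepsilon$. Thus $e^{-Ct}Y$ is bounded above by a nonnegative local martingale with bounded initial value. It follows that
$$\sup_\varepsilon\ \mathbb E\int_Q|v^\varepsilon|^4\,w<\infty. \tag{19}$$

**Step 3: averaging.** We claim that, for continuous $\Psi$ with $|\Psi|\le C(1+v^2)$,
$$\Psi(V_\varepsilon,v^\varepsilon)-\overline\Psi(v^\varepsilon)\rightharpoonup0\quad\text{in }\mathcal H. \tag{20}$$
These functions are bounded in $\mathcal H$ by (19). So it suffices to show that their integrals against each test function $\varphi\ge0$ tend to $0$ in $L^1(\Omega)$.

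First let $\Psi=\chi(\lambda)\zeta(v)$, with $\chi$ continuous, $\zeta\in C^2$ convex and $\zeta''$ bounded. The function
$$B_\varepsilon(x_1)=\int_0^{x_1}\big(\chi(V(s/\varepsilon))-\overline\chi\big)\,ds$$
tends to $0$ locally uniformly. Hence $c_\varepsilon=\sup_{\operatorname{supp}\varphi}|B_\varepsilon|\to0$.

Test (18) with the two nonnegative functions $(c_\varepsilon\pm B_\varepsilon)\varphi$. By (19) and the Itô isometry, every term is $O(c_\varepsilon)$ in $L^2(\Omega)$, except possibly $\pm\int_QJ_1^\varepsilon B_\varepsilon'\varphi$. Since both signs occur, this term is $O(c_\varepsilon)$ too. Integration by parts gives $\int_QB_\varepsilon'\varphi=O(c_\varepsilon)$. Therefore $\int_Q\zeta(v^\varepsilon)B_\varepsilon'\varphi\to0$, which is the claim for this $\Psi$.

By taking differences, the claim holds for all $\zeta\in C_c^2$. For general $\Psi$ and $\delta>0$, the Stone–Weierstrass theorem gives a finite sum $\Psi_\delta$ of such products with $|\Psi-\Psi_\delta|\le\delta(1+v^4)$. Together with (19), this proves (20). The same approximation shows that $\Psi(V_\varepsilon,v_0)\to\overline\Psi(v_0)$ weakly-$*$.

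**Step 4: the limit.** Put $z^\varepsilon=\bar g(v^\varepsilon)$. Given any sequence $\varepsilon\to0$, apply Young's theorem to $z^\varepsilon$ on $\Omega\times Q$, with the predictable $\sigma$-algebra and the weight $w$. This gives a subsequence and a predictable family $\nu$.

Let $(\eta,q)$ be a convex entropy pair for $\bar f$ with $\eta''$ bounded. Choose $\zeta'=\eta'\circ\bar g$. Then $H,J,H_v,H_{vv}$ have at most quadratic growth. Up to additive constants, which do not affect (2),
$$\overline H=\eta\circ\bar g,\qquad\overline J=q\circ\bar g .$$
Differentiating and using (17) gives
$$\overline{H_v}=(\sigma_{\bar f_1}\eta')\circ\bar g,\qquad \overline{H_{vv}}=\big(h_{\bar f_1}\eta'+\sigma_{\bar f_1}^2\eta''\big)\circ\bar g .$$
By (20), the four fields in (18) therefore converge weakly in $\mathcal H$ to the $\nu$-averages of the corresponding fields of the effective equation. The initial values converge weakly-$*$ to $\eta(\bar g(v_0))$.

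Each space-time term of (2), including the Itô integral, is a bounded linear map from the predictable elements of $\mathcal H$ to $L^2(\Omega)$. Weak limits in $L^2(\Omega)$ preserve nonnegativity. Hence $\nu$ is a measure-valued solution of the effective equation with datum $\bar g(v_0)$.

Proposition 2 gives $\nu=\delta_{\bar u}$. Thus $z^\varepsilon\rightharpoonup\bar u$ and $(z^\varepsilon)^2\rightharpoonup\bar u^2$, so $z^\varepsilon\to\bar u$ strongly in $\mathcal H$. The limit does not depend on the subsequence, so the whole family converges.

Finally, $g$ and $\bar f_1$ are Lipschitz, so
$$|u^\varepsilon-g(\bar f_1(\bar u)+V_\varepsilon)|\le C|z^\varepsilon-\bar u| .$$
This gives the strong convergence. Applying (20) to $\Psi=g(v+\lambda)$ gives $u^\varepsilon-z^\varepsilon\rightharpoonup0$, and hence $u^\varepsilon\rightharpoonup\bar u$. ∎
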